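\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
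\newcommand{\GU}{\operatorname{GU}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\pr}{\operatorname{pr}}

\title[Categorical actions for finite unitary groups]{A short proof of the categorical action and the branching rule for finite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dudas, Varagnolo and Vasserot proved that Harish-Chandra induction and restriction define a categorical Kac-Moody action on the unipotent modules of finite unitary groups, and that the branching graph is the crystal of a sum of level 2 Fock spaces. We give a short proof of both theorems. We write the Jucys-Murphy endomorphism as a difference of two class sums of reflections, and obtain its eigenvalues from the hook formula. We then read off the crystal from an explicit basis of the tensor powers of $\bbC^2$. The proof uses no Howlett-Lehrer theory, Brauer trees, quantum groups or Cherednik algebras.
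\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G_n=\GU_n(q)$ be a finite unitary group and let $\ell$ be a prime not dividing $q(q^2-1)$. In characteristic $\ell$, the simple unipotent modules of $G_n$ are labelled by the partitions of $n$, and they are also grouped into Harish-Chandra series. To relate these two descriptions, one must know which simple modules lie in the head of the module induced from a given simple module of $G_{n-2}$. Gerber, Hiss and Jacon \cite{GHJ} conjectured that the answer is a crystal graph. This was proved by Dudas, Varagnolo and Vasserot \cite{DVV}, who first constructed a categorical action in the sense of \cite{CR,R}. The purpose of this paper is to give a much shorter proof of these results.

\smallskip

Fix an $\ell$-modular system $(K,\mathscr O,k)$, large enough for the groups considered, and let $R$ be $K$ or $k$. We write $\xi=-q$, and we denote by $e\geqslant3$ the order of $\xi$ in $k^\times$. Let $\scrU_R$ be the direct sum over all $n\geqslant0$ of the categories of unipotent $RG_n$-modules. It carries induction and restriction functors $F$ and $E$, together with endomorphisms $X$ of $F$ and $T$ of $F^2$, see \S\ref{ss:functors} and \S\ref{ss:datum}. Its complexified Grothendieck group $[\scrU_R]$ has a basis $(v_\lambda)$ given by the unipotent characters, reduced modulo $\ell$ if $R=k$.

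Let $\frakg$ be the Kac-Moody algebra of the quiver on $\xi^\bbZ\subset R^\times$ with arrows $i\to q^2i$, see \S\ref{ss:lie}. For $t\geqslant0$ and a bipartition $\mu$, let $\varpi_t(\mu)$ be the partition with $2$-core $(t,t-1,\dots,1)$ and $2$-quotient $\mu$. The level 2 Fock spaces $\bfF(Q_t)$ and their crystals $B(\mathbf s_t)$ are recalled in Section \ref{s:fock}. The two statements below are the precise forms of Theorems A and B of \cite{DVV}.

\begin{thmA}
For $R=K$ or $k$, the tuple $(E,F,X,T)$ defines a categorical representation of $\frakg$ on $\scrU_R$. The map $|\mu,Q_t\rangle\mapsto v_{\varpi_t(\mu)}$ is an isomorphism of $\frakg$-modules $\bigoplus_{t\geqslant0}\bfF(Q_t)\to[\scrU_R]$.
\end{thmA}

Let $D_\lambda$ be the simple unipotent module over $k$ labelled by $\lambda$. The \emph{Harish-Chandra branching graph} has an arrow $D_\lambda\to D_\nu$ whenever $D_\nu$ is a quotient of $FD_\lambda$.

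\begin{thmB}
Assume that $e$ is odd. The maps $\mu\mapsto D_{\varpi_t(\mu)}$ define a crystal isomorphism from $\bigsqcup_{t\geqslant0}B(\mathbf s_t)$ to the crystal of $\scrU_k$. In particular, the Harish-Chandra branching graph is the disjoint union of the graphs $B(\mathbf s_t)$.
\end{thmB}

The difficulty in Theorem A is to find the eigenvalues of $X$. In \cite{DVV}, Howlett-Lehrer theory gives them up to a sign on the modules induced from cuspidal ones. The sign is then fixed by an induction using Brauer trees at auxiliary primes, and the result is transported to the other modules through Hecke algebras of type $B$. We compute all the eigenvalues at once. If $Z$ denotes the suitably normalized class sum of unitary reflections, we show that
\begin{itemize}
\item $(1-q)X$ is the difference between the action of $Z$ after and before induction (Proposition \ref{p:X});
\item $Z$ acts on the unipotent module labelled by $\lambda$ by the sum of the numbers $\xi^{\ct(A)}$, where $A$ runs over the boxes of $\lambda$ and $\ct$ is the content (Proposition \ref{p:Z}).
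\end{itemize}
The model is the classical description of the Jucys-Murphy elements of symmetric groups as differences of class sums of transpositions. A different central element was used in \cite[\S3]{GHJ} to express the parameter of a ramified Hecke algebra. More recently, Kac-Moody actions for finite classical groups have been constructed in \cite{LSZ,HLS} from Heisenberg categories, following \cite{BSW}. That method avoids the classification of blocks, which we do use. It does not by itself give the signs above, which are found in \cite{LSZ}, for symplectic and orthogonal groups, through the theta correspondence.

\smallskip

For Theorem B, the strategy of \cite{DVV}, used again in \cite{DVV2}, is to compare the basis of simple modules with the dual of Uglov's canonical basis. The required triangularity of the latter is deduced from the main theorem of \cite{RSVV} on rational Cherednik algebras, together with a comparison of two orders on bipartitions. We keep the idea of comparing two unitriangular bases, and our Lemma \ref{l:compare} is a variant, with a shorter proof, of the uniqueness statement for perfect bases in \cite{DVV}. Our observation is that the second basis may depend on the simple root. For a single root the Fock space is a sum of tensor powers of $\bbC^2$, and one can take the classical basis indexed by cup diagrams (see \cite{FK}), whose triangularity is evident. The resulting rule holds for even $e$ as well (Theorem \ref{t:crystal}). Related arguments are due to Ariki \cite{A}, who uses canonical bases, and to Losev \cite{Lo}, who assumes a highest weight structure.

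\smallskip

Apart from textbook facts on Deligne-Lusztig characters, Hecke algebras, symmetric functions and Fock spaces, we quote four results, all of which are also used in \cite{DVV}. They are the statement (CR) in \S\ref{ss:simple} and the statements (U1), (U2), (U3) in \S\ref{ss:known}. No result of \cite{DVV} is assumed. We do not revisit the application of Theorem A to Brou\'e's conjecture given there.

\smallskip

The plan is the following. Section \ref{s:cat} contains the definition of categorical representations and the comparison lemma. In Section \ref{s:fock} we describe the Fock spaces and construct the cup basis. In Section \ref{s:unip} we compute the central character of the class of reflections. The two theorems are proved in Section \ref{s:main}.

\section{Categorical representations}\label{s:cat}

In this section we fix the terminology, and we show that a crystal operator can be recognized from very little information about a basis.

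\subsection{Lie algebras and categorical actions}\label{ss:lie}
Set $I=\xi^\bbZ\subset R^\times$. Let $\frakg'$ be the derived Kac-Moody algebra over $\bbC$ with generators $e_i,f_i,\alpha_i^\vee$ for $i\in I$ and Cartan matrix $a_{ij}=2\delta_{ij}-\delta_{j,q^2i}-\delta_{i,q^2j}$. If $R=K$ we set $\frakg=\frakg'$. If $R=k$ we set $\frakg=\frakg'\oplus\bbC\partial$, where
\begin{equation}\label{e:partial}
[\partial,e_i]=(\delta_{i,1}+\delta_{i,\xi^{-1}})\,e_i,\qquad
[\partial,f_i]=-(\delta_{i,1}+\delta_{i,\xi^{-1}})\,f_i.
\end{equation}
These are the algebras $\frakg_\infty$ and $\frakg_e$ of \cite{DVV}. A weight is specified by its values on the $\alpha_i^\vee$, and on $\partial$ if $R=k$.

Let $\scrC$ be an $R$-linear abelian category whose objects have finite length and whose simple objects have endomorphism ring $R$. Let $E,F$ be biadjoint endofunctors of $\scrC$, and let $X\in\End(F)$ and $T\in\End(F^2)$. By adjunction $X$ also acts on $E$. We write $E_i,F_i$ for the generalized $i$-eigenspaces of $X$ on $E,F$.

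\begin{definition}[\cite{R}]\label{d:cat}
These data, together with a decomposition $\scrC=\bigoplus_\omega\scrC_\omega$ indexed by weights, form a \emph{categorical representation} of $\frakg$ if the following hold.
\begin{itemize}
\item[(a)] The endomorphisms $1_FT$ and $T1_F$ satisfy the braid relation, and we have $(T+1)(T-q^2)=0$ and $T\circ(1_FX)\circ T=q^2X1_F$.
\item[(b)] We have $E=\bigoplus_{i\in I}E_i$ and $F=\bigoplus_{i\in I}F_i$, with $E_i,F_i$ biadjoint. In particular $X$ is invertible.
\item[(c)] The operators $e_i=[E_i]$ and $f_i=[F_i]$ make $[\scrC]$ an integrable $\frakg$-module whose $\omega$-weight space is $[\scrC_\omega]$.
\end{itemize}
\end{definition}

Since $E_i$ and $F_i$ are exact, (c) implies that they send $\scrC_\omega$ to $\scrC_{\omega+\alpha_i}$ and $\scrC_{\omega-\alpha_i}$ respectively.

\subsection{Adapted bases}
A \emph{string operator} on a set $\scrP$ is a map $\tilde e:\scrP\to\scrP\sqcup\{0\}$ which is injective outside $\tilde e^{-1}(0)$, and such that every element is sent to $0$ by some power of $\tilde e$. We set
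$$\varepsilon(\lambda)=\max\{m\mid\tilde e^{\,m}\lambda\neq0\},\qquad\lambda^+=\tilde e^{\,\varepsilon(\lambda)}\lambda.$$
The pair $(\varepsilon(\lambda),\lambda^+)$ determines $\lambda$. Moreover these pairs determine $\tilde e$: if $\varepsilon(\lambda)>0$, then $\tilde e\lambda$ is the element whose pair is $(\varepsilon(\lambda)-1,\lambda^+)$.

Let $u$ be an endomorphism of a complex vector space. We say that a basis $(b_\lambda)_{\lambda\in\scrP}$ is \emph{adapted} to $(u,\tilde e)$ if for each $\lambda$, with $m=\varepsilon(\lambda)$, we have
$$u^mb_\lambda=m!\,b_{\lambda^+},\qquad u^{m+1}b_\lambda=0.$$

\begin{lemma}\label{l:compare}
Let $\scrP$ be a partially ordered set in which each element has finitely many elements above it. Let $(b_\lambda)$ and $(b'_\lambda)$ be bases adapted to $(u,\tilde e)$ and $(u,\tilde e')$ respectively. If $b'_\lambda\in b_\lambda+\sum_{\nu>\lambda}\bbC b_\nu$ for all $\lambda$, then $\tilde e=\tilde e'$.
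\end{lemma}

\begin{proof}
The inverse of a unitriangular matrix is unitriangular, so the hypotheses are symmetric in the two bases. Let $(\varepsilon'(\lambda),\lambda^*)$ be the pair attached to $\lambda$ by $\tilde e'$. Write $b'_\lambda=\sum_\nu c_\nu b_\nu$, and let $m$ be the largest value of $\varepsilon(\nu)$ with $c_\nu\neq0$. Then $u^{m+1}b'_\lambda=0$ and
\begin{equation}\label{e:top}
u^mb'_\lambda=m!\sum_{\varepsilon(\nu)=m}c_\nu\,b_{\nu^+}.
\end{equation}
The elements $\nu^+$ in this sum are distinct, so it is not zero. Hence $\varepsilon'(\lambda)=m\geqslant\varepsilon(\lambda)$, and by symmetry $\varepsilon'(\lambda)=\varepsilon(\lambda)$. Now \eqref{e:top} says that $b_{\lambda^+}$ occurs in $b'_{\lambda^*}$ with coefficient $c_\lambda=1$. Hence $\lambda^+\geqslant\lambda^*$, and by symmetry $\lambda^+=\lambda^*$.
\end{proof}

\subsection{The basis of simple objects}\label{ss:simple}
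Let $\scrC$ be a categorical representation and fix $i\in I$. As $T$ commutes with symmetric polynomials in $X1_F$ and $1_FX$, it preserves $F_i^2$. Thus $E_i$ and $F_i$ define an $\mathfrak{sl}_2$-categorification, and we may use the following part of \cite[Prop.~5.20]{CR}.
\begin{itemize}
\item[(CR)] Let $D$ be simple. Each of $E_iD$ and $F_iD$ is zero or has simple socle and simple head. If $m$ is maximal such that $E_i^mD\neq0$, then $E_i^mD$ is the direct sum of $m!$ copies of a simple object.
\end{itemize}
Let $\widetilde E_iD$ be the socle of $E_iD$ and $\widetilde F_iD$ be the head of $F_iD$. By adjunction, for simple objects $D,D'$ we have $D'\simeq\widetilde E_iD$ if and only if $D\simeq\widetilde F_iD'$. So $\widetilde E_i$ is a string operator on the set of isomorphism classes of simple objects, and it determines $\widetilde F_i$. These operators and the weights form the \emph{crystal} of $\scrC$.

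\begin{lemma}\label{l:simple}
The classes of simple objects form a basis of $[\scrC]$ adapted to $(e_i,\widetilde E_i)$.
\end{lemma}

\begin{proof}
Let $D$ be simple, and let $m$ be maximal such that $E_i^mD\neq0$. Assume that $m>0$ and set $D'=\widetilde E_iD$. Since $D'\subset E_iD$, we have $E_i^mD'=0$. Since $D$ is a quotient of $F_iD'$, we have $e_i^mf_i[D']\neq0$. As $e_i^mf_i\in U(\mathfrak{sl}_2)\,e_i^{m-1}$, this forces $E_i^{m-1}D'\neq0$. By induction we get $\varepsilon(D)=m$, and $D^+$ is a simple subobject of $E_i^mD$. Therefore $e_i^m[D]=m!\,[D^+]$ by (CR).
\end{proof}

\section{Fock spaces}\label{s:fock}

We work with partitions rather than bipartitions, and translate only where this is needed. From now on $\scrP$ is the set of all partitions, and $\nu>\lambda$ means that $\nu$ has the same size as $\lambda$ and is greater in the lexicographic order.

\subsection{Partitions and $\beta$-sets}
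For $d\in\bbZ$ we set $\beta_d(\lambda)=\{\lambda_j+d+1-j\mid j\geqslant1\}$, and we abbreviate $\beta=\beta_0$. For partitions of equal size, we have $\nu>\lambda$ if and only if the largest element of the symmetric difference of $\beta(\nu)$ and $\beta(\lambda)$ lies in $\beta(\nu)$.

We write $\lambda\xrightarrow{x}\nu$ if $x\in\beta(\lambda)$, $x+2\notin\beta(\lambda)$, and $\beta(\nu)$ is obtained by replacing $x$ with $x+2$. Equivalently, $\nu$ is obtained by adding to $\lambda$ a $2$-hook whose boxes have contents $x$ and $x+1$. Here the content of the box in row $a$ and column $b$ is $b-a$. The \emph{colour} of this arrow is $\xi^x\in I$. Set $c(\lambda)=\sum_{A\in\lambda}\xi^{\ct(A)}$. Then
\begin{gather}
(1-\xi)\,c(\lambda)=\sum_{j\geqslant1}\big(\xi^{1-j}-\xi^{\lambda_j+1-j}\big),\label{e:c1}\\
c(\nu)-c(\lambda)=(1+\xi)\,\xi^x\quad\text{if }\lambda\xrightarrow{x}\nu.\label{e:c2}
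\end{gather}

\subsection{The action on the Fock space}\label{ss:fock}
Let $\bfF$ be the complex vector space with basis $(|\lambda\rangle)_{\lambda\in\scrP}$. We define
\begin{equation}\label{e:ef}
f_i|\lambda\rangle=\sum_{\lambda\xrightarrow{x}\nu,\ \xi^x=i}|\nu\rangle,\qquad
e_i|\nu\rangle=\sum_{\lambda\xrightarrow{x}\nu,\ \xi^x=i}|\lambda\rangle.
\end{equation}
For $t\geqslant0$, let $(\sigma_1,\sigma_2)$ be $(-t/2,t/2)$ if $t$ is even and $((t+1)/2,-(t+1)/2)$ if $t$ is odd. Set $Q_t=(Q_{t,1},Q_{t,2})=(\xi^{2\sigma_1-1},\xi^{2\sigma_2})$. Separating odd and even $\beta$-numbers gives the bijection $(t,\mu)\mapsto\varpi_t(\mu)$ onto $\scrP$, where $\mu=(\mu^1,\mu^2)$ is a bipartition and
$$\beta(\varpi_t(\mu))=\big(2\beta_{\sigma_1}(\mu^1)-1\big)\sqcup2\beta_{\sigma_2}(\mu^2).$$
Adding to $\mu$ the node $A=(a,b,p)$, in row $a$ and column $b$ of $\mu^p$, corresponds to an arrow starting at $\varpi_t(\mu)$ with label
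\begin{equation}\label{e:xA}
x(A)=2(\sigma_p+b-a)-\delta_{p,1}.
\end{equation}
The colour of this arrow is $Q_{t,p}\,q^{2(b-a)}$, which is the \emph{residue} of $A$. So on the vectors $|\mu,Q_t\rangle=|\varpi_t(\mu)\rangle$ the operators $f_i$ and $e_i$ add and remove nodes of residue $i$. This is the usual definition of the level 2 Fock space $\bfF(Q_t)$, see \cite{JMMO}. Hence $\bfF=\bigoplus_t\bfF(Q_t)$ is an integrable $\frakg'$-module. The coroot $\alpha_i^\vee$ acts on $|\lambda\rangle$ by the number of addable nodes of residue $i$ minus the number of removable ones, that is, by
\begin{equation}\label{e:wt}
\sum_{\xi^x=i}\big(\mathbf 1_{\beta(\lambda)}(x)-\mathbf 1_{\beta(\lambda)}(x+2)\big).
\end{equation}
If $R=k$, we let $\partial$ act on $|\lambda\rangle$ by minus the number of boxes of $\lambda$ whose content is divisible by $e$. Then \eqref{e:partial} holds, so $\bfF$ is a $\frakg$-module.

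\begin{lemma}\label{l:weight}
If $R=k$, the weight of $|\lambda\rangle$ depends only on the size and the $e$-core of $\lambda$.
\end{lemma}

\begin{proof}
Removing an $e$-hook replaces some $y\in\beta(\lambda)$ with $y-e$, which does not change \eqref{e:wt}. It also removes exactly one box whose content is divisible by $e$.
\end{proof}

\subsection{The crystal and the cup basis}\label{ss:crystal}
Fix $i\in I$. An \emph{$i$-site} of $\lambda$ is an integer $x$ such that $\xi^x=i$ and exactly one of $x,x+2$ belongs to $\beta(\lambda)$. We mark it with the letter $\sA$ if $x\in\beta(\lambda)$, and with the letter $\sR$ otherwise. Reading the sites in increasing order gives a finite word. Since $e\geqslant3$, the pairs $\{x,x+2\}$ with $\xi^x=i$ are disjoint and do not interlace. In particular the letters can be changed independently, and each change gives a partition with the same sites.

Cancel adjacent letters $\sR\sA$ repeatedly. The cancelled pairs are the \emph{cups} of $\lambda$, and the surviving letters form a word $\sA^a\sR^m$. Let $\tilde e_i$ change the leftmost surviving $\sR$ into $\sA$, and let $\tilde f_i$ change the rightmost surviving $\sA$ into $\sR$. The result is $0$ if there is no such letter. These operations preserve the cups, and they are inverse to each other where they are not zero. Thus $\tilde e_i$ is a string operator on $\scrP$. We have $\varepsilon(\lambda)=m$, and $\lambda^+$ is obtained by changing every surviving $\sR$ into $\sA$.

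\begin{proposition}\label{p:cup}
There is a basis $(b_\lambda)$ of $\bfF$ adapted to $(e_i,\tilde e_i)$ such that $b_\lambda\in|\lambda\rangle+\sum_{\nu>\lambda}\bbZ|\nu\rangle$.
\end{proposition}

\begin{proof}
Suppose that $\lambda$ has $N$ sites. The $2^N$ partitions obtained by changing its letters span a copy of $(\bbC\sA\oplus\bbC\sR)^{\otimes N}$ in $\bfF$. By \eqref{e:ef}, the operator $e_i$ acts on it by the Leibniz rule, with $e_i\sR=\sA$ and $e_i\sA=0$. Let $b_\lambda$ be the tensor which has the factor
$$\sR\otimes\sA-\sA\otimes\sR$$
in the two positions of each cup, and which has the surviving letters of $\lambda$ in the other positions. The displayed factor is killed by $e_i$, so $e_i$ acts only on the $m$ surviving letters $\sR$. As $\lambda$ and $\lambda^+$ have the same cups, we get $e_i^mb_\lambda=m!\,b_{\lambda^+}$ and $e_i^{m+1}b_\lambda=0$.

Let $\nu\neq\lambda$ occur in $b_\lambda$. It is obtained by exchanging the two letters in some of the cups, so it has the same size as $\lambda$. The largest site $y$ where a change occurs is the right end of a cup, where $\sA$ becomes $\sR$. Hence the largest element of the symmetric difference of the $\beta$-sets is $y+2\in\beta(\nu)$, and $\nu>\lambda$.
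\end{proof}

Assume now that $R=k$ and that $e$ is odd. As in \cite{DVV}, we consider the charge
$$\mathbf s_t=(s_1,s_2)=\big(\sigma_1-(e+1)/2,\ \sigma_2\big).$$
We recall the crystal $B(\mathbf s_t)$ of \cite{JMMO}, with the conventions of \cite{GHJ}. Its vertices are the bipartitions. The node $A=(a,b,p)$ has shifted content $\ct_{\mathbf s}(A)=s_p+b-a$ and residue $q^{2\ct_{\mathbf s}(A)}$. The addable and removable nodes of residue $i$ are listed by increasing shifted content, a node of $\mu^2$ coming first in case of equality. They are marked $\sA$ and $\sR$ respectively, and the crystal operators are given by the cancellation rule above.

\begin{lemma}\label{l:charge}
The map $\varpi_t$ intertwines the crystal operators of $B(\mathbf s_t)$ with $\tilde e_i,\tilde f_i$.
\end{lemma}

\begin{proof}
By \eqref{e:xA} we have $x(A)=2\ct_{\mathbf s}(A)+e\,\delta_{p,1}$. Thus the two definitions of the residue agree. As $q^2$ has order $e$, the shifted contents of two nodes with the same residue are equal or differ by at least $e$. So these nodes are listed by increasing value of $x(A)$, and $\mu$ and $\varpi_t(\mu)$ have the same word.
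\end{proof}

\section{Unipotent representations}\label{s:unip}

In this section we recall what we need about unipotent modules, and we compute the action of the class sum of reflections on them.

\subsection{The groups and the functors}\label{ss:functors}
We realize $G_n$ as the isometry group of the hermitian form $(u,v)=\sum_au_av_{n+1-a}^q$ on $\bbF_{q^2}^n$, with standard basis $\epsilon_1,\dots,\epsilon_n$. We identify permutations with their matrices, and we embed $G_n$ in $G_{n+2}$ using the $n$ middle coordinates.

The stabilizer of the line $\langle\epsilon_1\rangle$ in $G_{n+2}$ is $U_n\rtimes G_n$, where $U_n$ is the subgroup acting trivially on $\epsilon_1^\perp/\langle\epsilon_1\rangle$. The order of $U_n$ is $q^{2n+1}(q^2-1)$, which is invertible in $\mathscr O$. For a subgroup $H$ of invertible order we set $\eta_H=|H|^{-1}\sum_{h\in H}h$, and we abbreviate $\eta_n=\eta_{U_n}$. For an $RG_n$-module $M$ and an $RG_{n+2}$-module $N$, we set
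$$FM=RG_{n+2}\,\eta_n\otimes_{RG_n}M,\qquad EN=\eta_nN.$$
The functor $E$ is zero on modules of $G_0$ and $G_1$. Thus $F$ is the Harish-Chandra induction from $G_n\times\GL_1(q^2)$, the second factor acting trivially. The functors $E$ and $F$ are exact and biadjoint, and they commute with reduction modulo $\ell$.

\subsection{Unipotent modules and blocks}\label{ss:known}
For a partition $\rho$ of $n$, let $\mathbf T_\rho$ be a maximal torus of type $\rho$. Its group of rational points is a product of cyclic groups of orders $|\xi^{\rho_j}-1|$. Let $\Theta_\rho$ be the Deligne-Lusztig character of $G_n$ induced from the trivial character of $\mathbf T_\rho$. We write $p_\rho$ and $S_\lambda$ for the power sums and the Schur functions. We use the following results.
\begin{itemize}
\item[(U1)] (Lusztig-Srinivasan \cite{LS}.) Let $\chi_\lambda$ be the image of $S_\lambda$ under the linear map $p_\rho\mapsto\Theta_\rho$. Up to sign, $\chi_\lambda$ is the character of a simple $KG_n$-module $V_\lambda$. The $V_\lambda$ are the simple unipotent modules, without repetition.
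\item[(U2)] (Geck \cite{G}, see also \cite{GH}.) Let $\overline V_\lambda$ be a reduction of $V_\lambda$ modulo $\ell$. The simple modules in the unipotent blocks of $kG_n$ have a labelling $(D_\lambda)$ by the partitions of $n$ such that $[\overline V_\lambda]\in[D_\lambda]+\sum_{\nu>\lambda}\bbZ[D_\nu]$.
\item[(U3)] (Fong-Srinivasan \cite{FS}.) If $V_\lambda$ and $V_\nu$ lie in the same $\ell$-block of $G_n$, then $\lambda$ and $\nu$ have the same $e$-core.
\end{itemize}
The category $\scrU_K$ consists of the direct sums of modules $V_\lambda$, and $\scrU_k$ is the sum of the unipotent blocks. We set $v_\lambda=[V_\lambda]$ if $R=K$ and $v_\lambda=[\overline V_\lambda]$ if $R=k$. In both cases $(v_\lambda)$ is a basis of $[\scrU_R]$. We include the proof of the well-known branching rule for characters.

\begin{lemma}\label{l:branch}
The functors $E$ and $F$ preserve $\scrU_R$, and we have
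$$[F]v_\lambda=\sum_{\lambda\to\nu}v_\nu,\qquad[E]v_\nu=\sum_{\lambda\to\nu}v_\lambda.$$
\end{lemma}

\begin{proof}
Let $R=K$. By transitivity of induction, $F$ sends $\Theta_\rho$ to $\Theta_{\rho\cup(2)}$, so it corresponds to multiplication by $p_2$. The Murnaghan-Nakayama rule gives $p_2S_\lambda=\sum_{\lambda\to\nu}\pm S_\nu$. Since $FV_\lambda$ is a module, we get $FV_\lambda=\bigoplus_{\lambda\to\nu}V_\nu$. Harish-Chandra restriction preserves unipotent modules, so the second formula follows by adjunction. For $R=k$, reduce modulo $\ell$ and use (U2).
\end{proof}

\subsection{The class sum of reflections}
Fix $\zeta\in\bbF_{q^2}$ with $\zeta^{q+1}=1$ and $\zeta\neq1$. For an anisotropic line $L\subset\bbF_{q^2}^n$, let $r_L\in G_n$ act by $\zeta$ on $L$ and trivially on $L^\perp$. By Witt's theorem these \emph{reflections} form a conjugacy class, with centralizer $G_1\times G_{n-1}$. We define the central element
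$$Z_n=\xi^{1-n}\sum_Lr_L\ \in\ \bbZ[q^{-1}]G_n.$$
In particular $Z_0=0$.

\begin{proposition}\label{p:Z}
For each partition $\lambda$ of $n$, the element $Z_n$ acts on $V_\lambda$ by $c(\lambda)$.
\end{proposition}

\begin{proof}
We may assume that $n\geqslant1$. Let $r$ be a reflection, and set $(\xi)_m=\prod_{a=1}^m(1-\xi^a)$. The degree formula and the character formula \cite[Thms.~7.1 and 4.2]{DL} give
$$\Theta_\rho(1)=\frac{(\xi)_n}{\prod_j(1-\xi^{\rho_j})},\qquad
\Theta_\rho(r)=m_1(\rho)\,\Theta_{\rho\smallsetminus(1)}(1),$$
where $m_1(\rho)$ is the number of parts equal to $1$. Indeed, $\Theta_\rho(r)$ is the sum, over the rational points $r'$ of $\mathbf T_\rho$ conjugate to $r$, of the degree of the Deligne-Lusztig character attached to $\mathbf T_\rho$ in the centralizer of $r'$. There is one such $r'$ for each part of $\rho$ equal to $1$.

Let $\psi$ be the specialization $p_a\mapsto1/(1-\xi^a)$ of symmetric functions. By (U1) and the Pieri rule, we get
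$$\chi_\lambda(1)=(\xi)_n\,\psi(S_\lambda),\qquad
\chi_\lambda(r)=(\xi)_{n-1}\,\psi\Big(\frac{\partial S_\lambda}{\partial p_1}\Big)=(\xi)_{n-1}\sum_\nu\psi(S_\nu),$$
where $\nu$ runs over the partitions obtained by removing one box from $\lambda$. The number of reflections is $|G_n|/|G_1\times G_{n-1}|=\xi^{n-1}(1-\xi^n)/(1-\xi)$. Hence $Z_n$ acts on $V_\lambda$ by $\Sigma/(1-\xi)$, where $\Sigma=\sum_\nu\psi(S_\nu)/\psi(S_\lambda)$.

It remains to evaluate $\Sigma$. This is a known $q$-hook identity (compare \cite{K}), which we prove by residues. For $1\leqslant j\leqslant n$, set $l_j=\lambda_j+n-j$ and $y_j=\xi^{l_j}$. The hook formula \cite[I.1, Ex.~1 and I.3, Ex.~2]{M} reads
$$\psi(S_\lambda)=C_n\prod_{j<h}(y_h-y_j)\Big/\prod_j(\xi)_{l_j}.$$
It holds for all partitions with at most $n$ parts, with a constant $C_n\neq0$ depending only on $n$. Removing a box from row $j$ replaces $y_j$ with $y_j/\xi$. Therefore
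$$\Sigma=\sum_{j=1}^n(1-y_j)\prod_{h\neq j}\frac{y_j/\xi-y_h}{y_j-y_h},$$
the $j$-th term being zero when row $j$ has no removable box. The rational function
$$\frac{1-z}{z}\prod_{h=1}^n\frac{z/\xi-y_h}{z-y_h}$$
has residue $1$ at $z=0$, and its residues at the $y_j$ add up to $(\xi^{-1}-1)\Sigma$. The sum of all these residues is the coefficient of $z^{-1}$ in the expansion at infinity, namely $\xi^{-n}\big(1-(1-\xi)\sum_hy_h\big)$. Solving for $\Sigma$ and using \eqref{e:c1}, we find
\[
\Sigma=\frac{\xi^{1-n}-\xi}{1-\xi}-\xi^{1-n}\sum_{j=1}^ny_j=\sum_{j=1}^n\big(\xi^{1-j}-\xi^{\lambda_j+1-j}\big)=(1-\xi)\,c(\lambda).\qedhere
\]
\end{proof}

\section{The categorical action and its crystal}\label{s:main}

We now define $X$ and $T$ as in \cite{DVV}, we express $X$ in terms of the elements $Z_n$, and we deduce the two theorems.

\subsection{The representation datum}\label{ss:datum}
The transposition $w_n=(1,n+2)\in G_{n+2}$ centralizes $G_n$. Let $X\in\End(F)$ be the right multiplication by $\xi^n\eta_nw_n\eta_n$ on $RG_{n+2}\,\eta_n$. On $EN=\eta_nN$ it acts by left multiplication by the same element.

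The functor $F^2$ is given by the bimodule $RG_{n+4}\,\eta$, where $\eta=\eta_{n+2}\eta_n$. Let $T\in\End(F^2)$ be the right multiplication by $q^2\eta s\eta$, where $s=(1,2)(n+3,n+4)$.

\begin{lemma}\label{l:hecke}
The relations in Definition \ref{d:cat}(a) hold.
\end{lemma}

\begin{proof}
The idempotent defining $F^m$ is $\eta_Y\eta_B$. Here $Y$ is the unipotent radical of the standard parabolic subgroup with Levi complement $G_n\times\GL_m(q^2)$, and $B$ is the upper triangular subgroup of $\GL_m(q^2)$. The idempotent $\eta_Y$ commutes with $\GL_m(q^2)$. The endomorphisms of $F^m$ induced by $T$ are given by the products of $\eta_Y$ with the elements $q^2\eta_B\,(j,j+1)\,\eta_B$ of $R\GL_m(q^2)$. These elements are the standard generators of the Iwahori-Hecke algebra of $\GL_m(q^2)$, whence the quadratic and braid relations.

Now take $m=2$, and write $w=w_n=(2,n+3)$ in $G_{n+4}$. Let $C$ be the unipotent radical of $B$. Its off-diagonal entries are in positions $(1,2)$ and $(n+3,n+4)$. Since $s$ normalizes $Y$ and the diagonal torus of $B$, we have $\eta s\eta=\eta s\eta_C=\eta_Cs\eta$. The groups $wCw$ and $swCws$ have their off-diagonal entries in positions $(1,n+3)$ and $(2,n+4)$, so they lie in $Y$. Therefore
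$$\eta s\eta\,w\eta=\eta s\eta_Cw\eta=\eta sw\eta,\qquad
\eta sw\,\eta s\eta=\eta sw\eta_Cs\eta=\eta sws\eta.$$
The endomorphisms $1_FX$ and $X1_F$ are given by $\xi^n\eta w\eta$ and $\xi^{n+2}\eta w_{n+2}\eta$. Since $sws=w_{n+2}$, we obtain $T\circ(1_FX)\circ T=q^2X1_F$.
\end{proof}

\subsection{The endomorphism $X$ and the reflections}

\begin{proposition}\label{p:X}
For each $n\geqslant0$ we have
$$\eta_nZ_{n+2}\eta_n=Z_n\eta_n+(1+\xi)\,\xi^n\eta_nw_n\eta_n.$$
\end{proposition}

\begin{proof}
We compute $\eta_nr_L\eta_n$ for each anisotropic line $L\subset\bbF_{q^2}^{n+2}$.

Suppose first that $L\perp\epsilon_1$. Then $r_L$ fixes $\epsilon_1$, and it acts on $\epsilon_1^\perp/\langle\epsilon_1\rangle=\bbF_{q^2}^n$ as the reflection $r_{L'}$, where $L'$ is the image of $L$. So $\eta_nr_L\eta_n=r_{L'}\eta_n$. Each anisotropic line $L'$ is the image of exactly $q^2$ lines $L$.

Suppose now that $L\not\perp\epsilon_1$. Then $L$ has a unique generator $a\epsilon_1+v+\epsilon_{n+2}$ with $v\in\bbF_{q^2}^n$, and the condition to be anisotropic is $a+a^q+(v,v)\neq0$. So there are $q^{2n}(q^2-q)$ such lines. The plane $L+\langle\epsilon_1\rangle$ is non-degenerate. By Witt's theorem, some element of $U_n\rtimes G_n$ maps it onto $\Pi=\langle\epsilon_1,\epsilon_{n+2}\rangle$. As $G_n$ fixes $\Pi$, this element can be chosen in $U_n$. Conjugating by it does not change $\eta_nr_L\eta_n$, so we may assume that $L\subset\Pi$.

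Then $r_L$ lies in the group $\GU(\Pi)\simeq G_2$ of isometries which are trivial on $\Pi^\perp$. It does not stabilize $\langle\epsilon_1\rangle$, because $\epsilon_1$ lies neither in $L$ nor in $L^\perp$. The stabilizer of $\langle\epsilon_1\rangle$ in $\GU(\Pi)$ is a Borel subgroup contained in $U_n$. The Bruhat decomposition of $\GU(\Pi)$ thus gives $r_L\in U_nw_nU_n$, and $\eta_nr_L\eta_n=\eta_nw_n\eta_n$.

Adding up the two cases, we get
$$\xi^{n+1}\eta_nZ_{n+2}\eta_n=q^2\xi^{n-1}Z_n\eta_n+q^{2n}(q^2-q)\,\eta_nw_n\eta_n.$$
It remains to note that $q^2=\xi^2$ and $q^{2n}(q^2-q)=\xi^{2n+1}(1+\xi)$.
\end{proof}

The elements $Z_n$ define an endomorphism $Z$ of the identity functor. In these terms, the proposition says that
\begin{equation}\label{e:XZ}
(1+\xi)X=Z1_F-1_FZ\ \text{ on }F,\qquad(1+\xi)X=1_EZ-Z1_E\ \text{ on }E.
\end{equation}
In each formula the two terms on the right commute. Note that $1+\xi=1-q$ is invertible in $R$.

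\subsection{The action on $\scrU_R$}

\begin{proof}[Proof of Theorem A]
Condition (a) of Definition \ref{d:cat} is Lemma \ref{l:hecke}. For $a\in R$, let $\pr_a$ be the exact endofunctor of $\scrU_R$ which takes the generalized $a$-eigenspace of $Z$. The sum of these functors is the identity. By \eqref{e:XZ}, the functors $F$ and $E$ are the sums of the generalized eigenspaces of $X$, and for each $i\in R$ these are
$$F_i=\bigoplus_{a\in R}\pr_{a+(1+\xi)i}\,F\,\pr_a,\qquad
E_i=\bigoplus_{a\in R}\pr_a\,E\,\pr_{a+(1+\xi)i}.$$
In particular $E_i$ and $F_i$ are biadjoint.

By Proposition \ref{p:Z}, the operator $[\pr_a]$ fixes $v_\lambda$ if $a=c(\lambda)$ in $R$, and kills it otherwise. Combining this with Lemma \ref{l:branch} and \eqref{e:c2}, we obtain
$$[F_i]v_\lambda=\sum_{\lambda\xrightarrow{x}\nu,\ \xi^x=i}v_\nu,\qquad
[E_i]v_\nu=\sum_{\lambda\xrightarrow{x}\nu,\ \xi^x=i}v_\lambda.$$
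If $i\notin I$, the exact functors $E_i$ and $F_i$ act by zero on $[\scrU_R]$, so they vanish. This proves (b). Comparing with \eqref{e:ef}, we see that $|\lambda\rangle\mapsto v_\lambda$ identifies $[\scrU_R]$ with the integrable $\frakg$-module $\bfF=\bigoplus_t\bfF(Q_t)$.

Finally, the Grothendieck group of each block of $\scrU_R$ is spanned by some of the $v_\lambda$, and these all have the same weight. This is trivial if $R=K$, and it follows from (U3) and Lemma \ref{l:weight} if $R=k$. Defining $\scrU_{R,\omega}$ as the sum of the blocks of weight $\omega$, we get (c).
\end{proof}

\subsection{The crystal of $\scrU_k$}
In the next statement $e$ may have either parity. We use the operators of \S\ref{ss:crystal} and the convention $D_0=0$.

\begin{theorem}\label{t:crystal}
For each partition $\lambda$ and each $i\in I$, we have $\widetilde E_iD_\lambda\simeq D_{\tilde e_i\lambda}$ and $\widetilde F_iD_\lambda\simeq D_{\tilde f_i\lambda}$.
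\end{theorem}

\begin{proof}
Identify $[\scrU_k]$ with $\bfF$ by Theorem A. The basis $([D_\lambda])$ is adapted to $(e_i,\widetilde E_i)$ by Lemma \ref{l:simple}, and the basis $(b_\lambda)$ of Proposition \ref{p:cup} is adapted to $(e_i,\tilde e_i)$. Both are unitriangular with respect to $(|\lambda\rangle)$, the first one by (U2). So they are unitriangular with respect to each other, and Lemma \ref{l:compare} gives the first formula. The second one follows, because $\widetilde F_i$ and $\tilde f_i$ are the partial inverses of $\widetilde E_i$ and $\tilde e_i$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem \ref{t:crystal} and Lemma \ref{l:charge}, the bijection $(t,\mu)\mapsto D_{\varpi_t(\mu)}$ commutes with the crystal operators. It preserves weights, because $D_\lambda$ lies in the block of $\overline V_\lambda$. The last assertion holds because the head of $FD_\lambda$ is $\bigoplus_i\widetilde F_iD_\lambda$.
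\end{proof}

\begin{example}
Let $\lambda=(1^n)$ with $n\geqslant2$. Over all colours, the only site marked $\sR$ is $1-n$, and the larger sites marked $\sA$ are $0$ and $1$. Hence $ED_\lambda=0$ if and only if $e$ divides $n-1$ or $n$.
\end{example}

\subsection{The Hecke algebras in characteristic zero}
In \cite{DVV}, the case $R=K$ of Theorem A comes with an identification of each Harish-Chandra series with a minimal categorical representation. Here this is a consequence of the theorem.

Fix $t\geqslant0$, and let $V=V_{(t,t-1,\dots,1)}$. Let $\bfH_m$ be the quotient of the affine Hecke algebra of $\GL_m$ over $K$, with parameter $q^2$, by the relation $(X_1-Q_{t,1})(X_1-Q_{t,2})=0$. Since $q^2$ is not a root of unity and $Q_{t,1}/Q_{t,2}\notin q^{2\bbZ}$, this algebra is split semisimple, and its simple modules $M(\mu)$ are indexed by the bipartitions of $m$. The module $M(\mu)$ has a basis indexed by the standard tableaux of shape $\mu$, on which $X_1,\dots,X_m$ act by the residues of the successive nodes \cite{AK}. Distinct tableaux have distinct residue sequences.

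\begin{corollary}
The endomorphisms $X$ and $T$ induce isomorphisms $\bfH_m\simeq\End(F^mV)^{\mathrm{op}}$. The functors $F^mV\otimes_{\bfH_m}-$ give an equivalence from $\bigoplus_m\bfH_m\text{-}\mathrm{mod}$ to the subcategory of $\scrU_K$ generated by the modules $V_{\varpi_t(\mu)}$. This equivalence sends $M(\mu)$ to $V_{\varpi_t(\mu)}$, and it is compatible with $E$, $F$, $X$ and $T$.
\end{corollary}

\begin{proof}
By Theorem A, the module $F_{i_m}\cdots F_{i_1}V$ is $V_{\varpi_t(\mu)}$ if $(i_1,\dots,i_m)$ is the residue sequence of a standard tableau of shape $\mu$, and it is zero if there is no such tableau. The case $m=1$ gives the quadratic relation for $X_1$. So $\bfH_m$ acts on $F^mV$, and we may let it act on the right through the anti-involution fixing the generators.

The multiplicity space of $V_{\varpi_t(\mu)}$ in $F^mV$ has the same joint spectrum for $X_1,\dots,X_m$ as $M(\mu)$, so it is isomorphic to $M(\mu)$. By Wedderburn's theorem we obtain the isomorphism and the equivalence. Finally, for each $\bfH_m$-module $M$ we have
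$$F^{m+1}V\otimes_{\bfH_{m+1}}(\bfH_{m+1}\otimes_{\bfH_m}M)=F(F^mV\otimes_{\bfH_m}M).$$
This identifies induction with $F$, hence restriction with $E$. By the definition of the action, it identifies the right multiplications by $X_{m+1}$ and $T_{m+1}$ with $X$ and $T$.
\end{proof}

\end{document}
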